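\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\jj}{\mathtt{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimA}{\dim_{\mathrm A}}

\title{Oblique slices of Gatzouras--Lalley and Bara\'nski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

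\begin{document}

\begin{abstract}
We prove a Furstenberg slicing theorem for self-affine carpets with non-uniform contraction ratios.
Let $K$ be a Gatzouras--Lalley or Bara\'nski carpet in which no product of horizontal ratios equals a product of vertical ratios.
If the ratios are algebraic, or satisfy a weak Diophantine condition, then every line not parallel to an axis meets $K$ in a set of Assouad dimension at most $\max\{0,\dimA K-1\}$.
No arithmetic assumption is made on the translations.
The bound is attained for every such Gatzouras--Lalley carpet of Hausdorff dimension greater than one.
When the carpet projects onto an interval, it is attained in every oblique direction, for arbitrary ratios. This answers a question of Algom and Wu.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How large can the intersection of a planar set $K$ with a line be?
Marstrand's slicing theorem says that, in each direction, almost every line meets $K$ in a set of Hausdorff dimension at most $\max\{0,\dimH K-1\}$; see \cite[Chapter~10]{Mattila}.
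Furstenberg \cite{Furstenberg} predicted that when the two coordinates of $K$ are governed by arithmetically independent dynamics, the only exceptional lines are horizontal or vertical.
We call all other lines \emph{oblique}.

Self-affine carpets are the basic examples of such sets which are not products.
The corresponding problem for projections was solved by Ferguson, Jordan and Shmerkin \cite{FJS} for both of the standard families, those of Gatzouras--Lalley \cite{GL} and of Bara\'nski \cite{Baranski}.
For slices, a theorem has been available for Bedford--McMullen carpets, where all the maps have the same linear part.
To our knowledge, the problem has remained open for the two general families, even with rational parameters.

The difficulty appears on magnifying a slice.
For a Bedford--McMullen carpet, the slope of the line evolves by an irrational rotation, and so equidistributes.
For a general carpet, its evolution depends on the point at which one magnifies, and a slice may favour points along which equidistribution fails.
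In this paper we prove the slicing theorem for both families by an argument which needs no equidistribution, and we show that it is sharp.

\subsection{Slicing theorems}
Write $N_r(E)$ for the least number of closed balls of radius $r$ which cover $E$.
The \emph{Assouad dimension} $\dimA E$ of a bounded set $E$ is the infimum of those $s\geq0$ for which there is a $C>0$ with
\[
N_r(E\cap B(z,R))\leq C(R/r)^s\qquad\text{for all $z\in E$ and $0<r\leq R\leq1$.}
\]
It is an upper bound for the Hausdorff, packing and box dimensions.

Furstenberg's conjecture, on products of $\times m$- and $\times n$-invariant sets, was proved by Shmerkin \cite{Shmerkin} and by Wu \cite{Wu}; another proof is due to Austin \cite{Austin}.
For a Bedford--McMullen carpet $K$ with multiplicatively independent bases, Algom \cite{Algom} proved that
\begin{equation}\label{e:main}
\dimA(K\cap\ell)\leq\max\{0,\dimA K-1\}\qquad\text{for every oblique line $\ell$.}
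\end{equation}
Algom and Wu \cite{AW1} refined this for the Hausdorff and packing dimensions of slices of the same carpets.
Very recently, Shmerkin and Usuki \cite{SU} obtained the first slicing theorems in non-homogeneous settings.
Under Diophantine conditions, they treat intersections of Cantor sets and slices of planar self-similar sets.

In the other direction, Algom and Wu \cite{AW2} found oblique lines attaining equality in \eqref{e:main} for Bedford--McMullen carpets which project onto an interval in the less contracted direction and satisfy a further condition on the digits.
They asked whether the assumption on the projection is enough by itself, or even whether $\dimA K\geq1$ is enough.

\subsection{Main results}
The carpets are defined in \S\ref{ss:carpets}.
Each is generated by affine maps $\{T_i\}_{i\in\I}$, where $T_i$ contracts horizontally by $a_i$ and vertically by $b_i$.
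For a word $\ii$ over $\I$, let $a_\ii$ and $b_\ii$ be the corresponding products, and set
\[
\Delta(H)=\min\bigl\{|\log a_\ii-\log b_\jj|:1\leq|\ii|,|\jj|\leq H\bigr\}.
\]
We call the carpet \emph{independent} if $\Delta(H)>0$ for all $H$.
We call it \emph{Diophantine} if there is an $A>0$ such that
\begin{equation}\label{e:dioph}
\Delta(H)\geq H^{-A}\qquad\text{for infinitely many }H\in\N.
\end{equation}
Write $\pi_u(x,y)=y-ux$ for the projection along lines of slope $u$.

\begin{itheorem}\label{t:A}
Let $K$ be an independent Gatzouras--Lalley or Bara\'nski carpet with algebraic contraction ratios or, more generally, any Diophantine one.
Then
\[
\dimA(K\cap\Gamma)\leq\max\{0,\dimA K-1\}
\]
whenever $\Gamma$ is an oblique line, or the graph of a $C^1$ function on a compact interval with non-vanishing derivative.
Moreover, for every $E\subset K$ and every $u\neq0$,
\[
\dimH\pi_u(E)\geq\dimH E-\max\{0,\dimA K-1\}.
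\]
\end{itheorem}

In particular, if $K$ is Ahlfors regular then Marstrand's bound holds for every oblique line.
If $\dimA K\leq1$, then every oblique projection preserves the Hausdorff dimension of every subset of $K$.

\begin{remark}\label{r:dioph}
An independent carpet is Diophantine in each of the following cases.
\begin{enumerate}
\item The ratios are algebraic.
By Baker's theorem \cite[Theorem~3.1]{Baker}, a non-zero combination of their logarithms, with integer coefficients bounded by $H\geq2$, has modulus at least $H^{-A}$.
\item The logarithms of the ratios generate a group $\lambda_1\Z+\lambda_2\Z$ of rank two.
If $Q$ is the denominator of a convergent to $\lambda_1/\lambda_2$, then $\operatorname{dist}(k\lambda_1/\lambda_2,\Z)\geq1/(2Q)$ for $0<|k|<Q$.
This gives \eqref{e:dioph} with $H$ a small multiple of $Q$.
Thus Theorem~\ref{t:A} contains \eqref{e:main}.
\end{enumerate}
By the Borel--Cantelli lemma, \eqref{e:dioph} also holds for Lebesgue almost every choice of the widths and heights.
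\end{remark}

\begin{remark}
Independence cannot be weakened to the irrationality of all the numbers $\log a_i/\log b_j$.
Let $X$ be the attractor of $f_1(x)=x/4$ and $f_2(x)=(x+4)/5$, and let $Y$ be the attractor of $y\mapsto y/20$ and $y\mapsto(y+19)/20$.
Then $X\times Y$ is a carpet of both types, and its Assouad dimension is less than one.
But the attractor of $\{f_1\circ f_2,f_2\circ f_1\}$ is an affine copy of $Y$ inside $X$, so some oblique slice has positive dimension.
\end{remark}

Our second result needs no arithmetic hypothesis.
Let $\eta$ be the projection onto the horizontal axis.

\begin{itheorem}\label{t:B}
Let $K$ be a Gatzouras--Lalley carpet.
\begin{enumerate}
\item If $\dimH K>1$, then for almost every $u$ there is a line $\ell$ of slope $u$ with $\dimA(K\cap\ell)\geq\dimA K-1$.
\item If $\eta(K)=[0,1]$, then \eqref{e:main} holds.
Moreover, for every $u\neq0$ the set $\pi_u(K)$ has positive length in every neighbourhood of each of its points, and
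\[
\dimA\bigl(K\cap\pi_u^{-1}(v)\bigr)=\dimA K-1\qquad\text{for almost every }v\in\pi_u(K).
\]
\end{enumerate}
\end{itheorem}

Part (ii) answers the first question of Algom and Wu, and part (i) answers the second in the range $\dimH K>1$.
Together, the two theorems give
\[
\max\{\dimA(K\cap\ell):\ell\text{ oblique}\}=\dimA K-1
\]
for every Diophantine Gatzouras--Lalley carpet with $\dimH K>1$.

\subsection{Outline and notation}
Our starting point is the analysis of carpets by K\"aenm\"aki and Rutar \cite{KR}.
They treat an approximate square as the product of a projection of $K$ with a non-autonomous self-similar set, which is read off from the coding.
Earlier forms of this product structure appear in \cite{Mackay,BK,AH}, and Algom \cite{Algom} used it for slices.
We use it in \S\ref{s:upper} to cover a magnified piece of the carpet by a small number of sumsets.
The proof of Theorem~\ref{t:B}(i) in \S\ref{s:lower} also adapts their construction of points with prescribed tangents, in which short blocks are inserted between long blocks from a uniform subsystem.

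The estimate for sumsets is proved in \S\ref{s:sums}.
The scheme, in which $L^q$ norms are flattened using an inverse theorem, is Shmerkin's \cite{Shmerkin}.
His theorem assumes a uniquely ergodic driving system.
We work instead with the worst case over all driving sequences, and show that no sequence can visit bad slopes often.
The fact that bad slopes are few goes back to Hochman \cite{Hochman}.
Lower bounds on the size of the orbit of a slope were used for embedding problems in \cite{FX,AHW}, and words are sorted by their letter counts as in \cite{PS}.
Shmerkin and Usuki \cite{SU} also extend the $L^q$ method to non-homogeneous systems, and we claim no priority for Theorem~\ref{t:A} when $K$ is a product.

We write $f\lesssim g$ if $f\leq Cg$ for a constant $C$ depending only on the data fixed in the context, and $f\approx g$ if also $g\lesssim f$.
Subscripts indicate further dependence.
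The closed $r$-neighbourhood of a line $\ell$ is $\ell^{(r)}$.

\subsection{Further work}
We have not been able to remove \eqref{e:dioph} for transcendental ratios.
\begin{question}
Does \eqref{e:main} hold for every independent carpet?
\end{question}
We also do not know whether the bound is always attained when $\dimH K\leq1<\dimA K$.

\section{Non-autonomous sums}\label{s:sums}
In this section we bound the number of points of a non-autonomous sumset which can lie close to an oblique line.
We set up the problem in \S\ref{ss:chains}, prove a flattening estimate in \S\ref{ss:flat}, and bring in the Diophantine condition in \S\ref{ss:sep}.

\subsection{Chains}\label{ss:chains}
Fix ratios $(a_i,b_i)_{i\in\I}$ satisfying \eqref{e:dioph}.
Also fix $p,L\in\N$, numbers $c\in(0,1)$, $d\geq0$ and $U\geq1$, and a finite set $V\subset[0,1]^2$.
Put $\rho=2^{-p}$.

\begin{definition}
A \emph{chain} $\omega$ of length $n$ consists of a slope $u$ with $U^{-1}\leq|u|\leq U$ and a sequence $(w_k,h_k,F_k)_{k=0}^{n-1}$ such that:
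\begin{enumerate}
\item $w_k,h_k\in[c,1]$;
\item for $k<n-1$ there are non-empty words $\ii_k,\jj_k$ of length at most $L$ with $\rho w_{k+1}=w_ka_{\ii_k}$ and $\rho h_{k+1}=h_kb_{\jj_k}$;
\item $F_k\subset V$ has between $1$ and $\rho^{-d}$ points, at mutual distances at least $4\rho/c$ in the supremum norm.
\end{enumerate}
\end{definition}

Consecutive terms of a chain again form a chain.
For $f\in F_0\times\cdots\times F_{n-1}$, set
\[
\Pi_\omega(f)=\sum_{k=0}^{n-1}\rho^k\,\frac{h_kf_{k,2}-uw_kf_{k,1}+U}{8+8U}
\qquad\text{and}\qquad
\mu_\omega=\sum_f\delta_{\Pi_\omega(f)}.
\]
The normalization places the counting measure $\mu_\omega$ on $[0,1/2)$.
Its total mass is at most $\rho^{-dn}$.

\begin{theorem}\label{t:chains}
For every $\eps>0$, every chain $\omega$ of length $n$ and every interval $I$ of length $\rho^n$,
\[
\mu_\omega(I)\lesssim_\eps\rho^{-(\max\{0,d-1\}+\eps)n}.
\]
\end{theorem}

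We may assume that there are chains of every length.
Fix $q>1$, let $\mathcal D_n$ be the partition of $\R$ into the intervals $[j\rho^n,(j+1)\rho^n)$, and write
\[
S_n(\mu)=\sum_{I\in\mathcal D_n}\mu(I)^q,
\qquad
Z_n=\sup\{S_n(\mu_\omega):\omega\text{ has length }n\}.
\]
By Jensen's inequality, $S_n(\nu*\mu)\leq2^qS_n(\mu)$ for every probability measure $\nu$.

Split a chain $\omega$ into its first $k$ terms $\omega'$ and its last $n-k$ terms $\omega''$.
Then $\mu_\omega$ is the convolution of $\mu_{\omega'}$ with a copy of $\mu_{\omega''}$ scaled by $\rho^k$.
For $I\in\mathcal D_k$ of positive mass, let $\nu_I$ be the probability measure on $[0,1)$ obtained by normalizing and rescaling $\mu_{\omega'}|_I$.
An interval of $\mathcal D_n$ receives mass from at most two such $I$, so
\begin{equation}\label{e:split}
S_n(\mu_\omega)\leq2^q\sum_{I\in\mathcal D_k}\mu_{\omega'}(I)^q\,S_{n-k}(\nu_I*\mu_{\omega''})
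\leq4^qS_k(\mu_{\omega'})S_{n-k}(\mu_{\omega''}).
\end{equation}
Thus $4^qZ_n$ is submultiplicative, and there is a $\tau\geq0$ with
\begin{equation}\label{e:tau}
4^{-q}\rho^{-\tau n}\leq Z_n\leq\rho^{-\tau n-o(n)}.
\end{equation}
Our goal is to prove that $\tau\leq\max\{d,qd-q+1\}$.

\subsection{Flattening}\label{ss:flat}
For a finitely supported measure write $\|\mu\|_q^q=\sum_z\mu(z)^q$, and let $q'=q/(q-1)$.
We use the following part of Shmerkin's inverse theorem.

\begin{theorem}[{\cite[Theorem~2.1]{Shmerkin}}]\label{t:inverse}
Given $q>1$, $\xi>0$ and $D_0\in\N$, there are an integer $D\geq D_0$ and a $\delta>0$ such that the following holds for all large multiples $m$ of $D$.
Let $\mu$ and $\nu$ be probability measures on $2^{-m}\Z\cap[0,1/2)$ and $2^{-m}\Z\cap[0,1)$ with $\|\mu*\nu\|_q\geq2^{-\delta m}\|\mu\|_q$.
Then there are a set $G\subset\operatorname{supp}\mu$ and positive integers $R_s$, $0\leq s<m/D$, such that:
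\begin{enumerate}
\item $\|\mu|_G\|_q\geq2^{-\xi m}\|\mu\|_q$, and $\mu(z')\leq2\mu(z)$ for all $z,z'\in G$;
\item $\#G=\prod_sR_s$, and for all $z\in G$ and all $s$ the set $G\cap B(z,2^{-sD})$ contains $R_s$ points which lie in distinct cells of a grid of mesh $2^{-(s+1)D}$;
\item the set $\mathcal S=\{s:R_s\geq2^{(1-\xi)D}\}$ satisfies $D\,\#\mathcal S\geq\log_2\|\nu\|_q^{-q'}-\xi m$.
\end{enumerate}
\end{theorem}

Informally, if convolution fails to flatten $\mu_\omega$, then the part of $\mu_\omega$ which carries its norm branches fully on a positive proportion of the scales.
Such a scale contributes at most $qd-q+1$ to the exponent, and no other scale contributes more than $\tau$.

\begin{lemma}\label{l:flat}
Suppose $\tau>qd-q+1$, and let $\sigma>0$.
There is an $\eps>0$ such that, for all large $n$,
\[
S_n(\nu*\mu_\omega)\leq\rho^{-(\tau-\eps)n}
\]
for every chain $\omega$ of length $n$ and every probability measure $\nu$ on $[0,1)$ with $\nu(I)\leq\rho^{\sigma n}$ for all $I\in\mathcal D_n$.
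\end{lemma}

\begin{proof}
We begin with a local estimate.
Let $\mu_k$ be the measure associated with the first $k$ terms of $\omega$, with $\mu_0=\delta_0$, and put $\Lambda_k(z)=\mu_k(B(z,4\rho^k))$.
Let $k<k'\leq n$.
Suppose that $y_1,\ldots,y_R\in B(z,\rho^k)$, and that at most $2^p+2$ of these points lie in any interval of length $\rho^{k'}$.
If $\omega''$ consists of the terms $k,\ldots,k'-1$ of $\omega$, then
\[
\Lambda_{k'}(y_j)=\int_{B(z,4\rho^k)}\mu_{\omega''}\bigl(B(\rho^{-k}(y_j-y),4\rho^{k'-k})\bigr)\,d\mu_k(y),
\]
since the integrand vanishes unless $|y-z|\leq2\rho^k+4\rho^{k'}\leq4\rho^k$.
For fixed $y$, the balls in the integrand have bounded overlap as $j$ varies.
Summing over $j$, with Jensen's inequality for the second bound, gives
\begin{equation}\label{e:local}
\sum_j\Lambda_{k'}(y_j)\lesssim\rho^{-d(k'-k)}\Lambda_k(z),
\qquad
\sum_j\Lambda_{k'}(y_j)^q\lesssim Z_{k'-k}\Lambda_k(z)^q.
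\end{equation}

Put $\gamma=\tau-(qd-q+1)$ and $\xi=\min\{\sigma/4,\gamma\sigma/(12q)\}$.
Choose $D_0\geq2p$ so large that, whenever $D\geq D_0$ and $|k'-k-D/p|\leq1$, the two factors in \eqref{e:local}, including the implicit constants, are at most $2^{(d+\xi)D}$ and $2^{(\tau+\xi)D}$.
Take $D$ and $\delta$ from Theorem~\ref{t:inverse}, and let $m=D\lfloor pn/D\rfloor$.

Let $\tilde\mu$ and $\tilde\nu$ be obtained from $\mu_\omega$ and $\nu$ by rounding down to $2^{-m}\Z$.
Since $2^{-m}\approx_D\rho^n$,
\[
S_n(\nu*\mu_\omega)\lesssim_D\|\tilde\nu*\tilde\mu\|_q^q\leq\|\tilde\mu\|_q^q\lesssim_DZ_n,
\qquad
\|\tilde\nu\|_q^{q'}\leq\max_z\tilde\nu(z)\lesssim_D2^{-\sigma m}.
\]
If $\|\tilde\nu*\tilde\mu\|_q<2^{-\delta m}\|\tilde\mu\|_q$, then the conclusion follows from \eqref{e:tau}.
Otherwise, apply Theorem~\ref{t:inverse} to $\tilde\nu$ and the normalization of $\tilde\mu$.
For large $n$ we obtain $D\,\#\mathcal S\geq\sigma m/2$.

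We now descend through $G$ along light branches.
Put $k_s=\lfloor sD/p\rfloor$ and take any $z_0\in G$.
Given $z_s$, choose $z_{s+1}$ to minimize $\Lambda_{k_{s+1}}$ among the $R_s$ points supplied by Theorem~\ref{t:inverse}(ii).
Write $\lambda_s=\Lambda_{k_s}(z_s)$.
By \eqref{e:local},
\[
R_s\lambda_{s+1}\leq2^{(d+\xi)D}\lambda_s
\qquad\text{and}\qquad
R_s\lambda_{s+1}^q\leq2^{(\tau+\xi)D}\lambda_s^q.
\]
For $s\in\mathcal S$, the first inequality gives
\[
R_s\lambda_{s+1}^q\leq R_s^{1-q}2^{q(d+\xi)D}\lambda_s^q\leq2^{(\tau-\gamma+2q\xi)D}\lambda_s^q.
\]
Use this for $s\in\mathcal S$ and the second inequality for $s\notin\mathcal S$.
Since $\lambda_0=1$, multiplying yields
\[
\#G\cdot\lambda_{m/D}^q\leq2^{(\tau-\gamma\sigma/2+2q\xi)m}.
\]
Only $n-k_{m/D}\leq D/p+1$ terms of the chain remain, so $\tilde\mu(z_{m/D})\lesssim_D\lambda_{m/D}$.
By Theorem~\ref{t:inverse}(i),
\[
\|\tilde\mu\|_q^q\leq2^{q\xi m}\,\#G\,\bigl(2\tilde\mu(z_{m/D})\bigr)^q\lesssim_D2^{(\tau-\gamma\sigma/4)m}.
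\]
Thus the lemma holds with any $\eps<\min\{q\delta,\gamma\sigma/4\}$.
\end{proof}

\subsection{Separated blocks}\label{ss:sep}
Let $R\geq2$ be an integer.
We call a chain of length $Rk$ \emph{separated} if its first $k$ terms $\omega'$ satisfy $|\Pi_{\omega'}(f)-\Pi_{\omega'}(f')|\geq\rho^{Rk}$ for all $f\neq f'$.
If $\tau$ is too large, then separated chains are far from extremal.

\begin{lemma}\label{l:gain}
Suppose $\tau>\max\{d,qd-q+1\}$, and let $R\geq2$.
There is an $\eps>0$ such that, for all large $k$, every separated chain $\omega$ of length $n=Rk$ satisfies $S_n(\mu_\omega)\leq\rho^{-(\tau-\eps)n}$.
\end{lemma}

\begin{proof}
Choose $\sigma>0$ with $d+(q-1)\sigma<\tau$, and split the sum in \eqref{e:split} in two.
The intervals with $\mu_{\omega'}(I)\leq\rho^{-\sigma k}$ contribute $\lesssim\rho^{-(d+(q-1)\sigma)k}Z_{n-k}$.
For any other $I$, separation shows that $\nu_I$ gives mass at most $\rho^{\sigma k}$ to each element of $\mathcal D_{n-k}$.
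By Lemma~\ref{l:flat} with parameter $\sigma/(R-1)$, these intervals contribute $\lesssim Z_k\rho^{-(\tau-\eps')(n-k)}$ for some $\eps'>0$.
Now apply \eqref{e:tau}.
\end{proof}

Next we show that every long chain has many separated blocks.
This is the only use of \eqref{e:dioph}.

\begin{lemma}\label{l:count}
There are integers $R,\Theta\geq2$ such that the following holds for infinitely many $k$.
If a chain is made up of $2\Theta^k$ consecutive blocks of length $Rk$, then at least half of the blocks are separated.
\end{lemma}

\begin{proof}
Let $\Theta=(\#V)^2(\#\I+1)^{2L}$, and choose $R\geq2$ with $\rho^{R-1}<\Theta^{-2A}$.
Suppose that the block beginning at index $t$ is not separated, as witnessed by $f\neq f'$.
By condition (ii) for chains,
\[
\sum_{s=0}^{k-1}\rho^s\bigl(w_{t+s}(f_{s,1}-f'_{s,1}),\,h_{t+s}(f_{s,2}-f'_{s,2})\bigr)=(w_tX,h_tY),
\]
where $(X,Y)$ depends only on $f$, $f'$ and the words $\ii_{t+s},\jj_{t+s}$ with $s<k-1$.
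Hence $(X,Y)$ belongs to a fixed set of at most $\Theta^k$ pairs.

If $f$ and $f'$ first differ at $s$, then the displayed vector has supremum norm at least $4\rho^{s+1}-2\rho^{s+1}\geq\rho^k$.
On the other hand, $|h_tY-uw_tX|\lesssim\rho^{Rk}$.
So for large $k$ we have $Y/(uX)>0$ and
\[
\Bigl|\log\frac{w_t}{h_t}-\log\frac{Y}{uX}\Bigr|\lesssim\rho^{(R-1)k}.
\]
Thus $\log(w_t/h_t)$ lies in one of $\Theta^k$ intervals of length $\lesssim\rho^{(R-1)k}$, and this family of intervals does not depend on $t$.

Now let $H$ be a large integer satisfying \eqref{e:dioph}, and choose $k$ with $\Theta^{2k}\leq H<\Theta^{2k+2}$.
For two distinct indices in the chain, the values of $\log(w_t/h_t)$ differ by $\pm(\log a_\ii-\log b_\jj)$, where $\ii$ and $\jj$ are non-empty words of length at most $2\Theta^kRkL\leq H$.
They are therefore at least $\Theta^{-2A(k+1)}$ apart.
By the choice of $R$, each of the $\Theta^k$ intervals contains at most one of these values when $k$ is large.
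\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chains}]
Suppose that $\tau>\max\{d,qd-q+1\}$.
Take $R$ and $\Theta$ from Lemma~\ref{l:count}, and then $\eps$ from Lemma~\ref{l:gain}.
Let $k$ be a large integer supplied by Lemma~\ref{l:count}, and put $n=Rk$ and $J=2\Theta^k$.
We may assume that $Z_n\leq\rho^{-(\tau+\eps/2)n}$.
Cutting a chain of length $Jn$ into $J$ blocks, and using \eqref{e:split} and \eqref{e:tau}, we obtain
\[
4^{-q}\rho^{-\tau Jn}\leq Z_{Jn}\leq4^{q(J-1)}\rho^{-(\tau-\eps)Jn/2}\rho^{-(\tau+\eps/2)Jn/2}.
\]
This says that $\rho^{-\eps n/4}\leq4^q$, which is false for large $k$.

Hence $\tau\leq\max\{d,qd-q+1\}$.
Every interval $I$ of length $\rho^n$ satisfies $\mu_\omega(I)\leq2Z_n^{1/q}$, and the theorem follows on taking $q$ large.
\end{proof}

\section{Upper bounds for slices of carpets}\label{s:upper}
In this section we prove Theorem~\ref{t:A}.
After giving the definitions in \S\ref{ss:carpets}, we identify in \S\ref{ss:squares} the data which determine how an approximate square subdivides.
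In \S\ref{ss:tubes} we sort approximate squares by these data, so that Theorem~\ref{t:chains} applies to each class.

\subsection{Gatzouras--Lalley and Bara\'nski carpets}\label{ss:carpets}
Let $\I$ be a finite set.
For $i\in\I$ let $T_i(x,y)=(S_{i,1}(x),S_{i,2}(y))$, where $S_{i,1}$ and $S_{i,2}$ are increasing affine maps of $[0,1]$ into itself with ratios $a_i,b_i\in(0,1)$.
We assume that the sets $T_i((0,1)^2)$ are pairwise disjoint.
Let $K$ be the non-empty compact set with $K=\bigcup_iT_i(K)$.
Compositions along a word $\ii$ are written $T_\ii$ and $S_{\ii,j}$.

\begin{definition}
Say that the system is \emph{aligned in direction $j$} if any two of the intervals $S_{i,j}((0,1))$ are equal or disjoint.
The set $K$ is a \emph{Bara\'nski carpet} if the system is aligned in both directions.
It is a \emph{Gatzouras--Lalley carpet} if the system is aligned in direction $1$ and $a_i>b_i$ for all $i$.
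\end{definition}

We call $\eta_1(i)=S_{i,1}$ the \emph{column} of $i$ and $\eta_2(i)=S_{i,2}$ its \emph{row}, and we extend $\eta_1$ and $\eta_2$ to words letter by letter.
Let $c$ be the smallest of all the ratios.
Fix $C_0\in\N$ such that $a_i^{C_0},b_i^{C_0}\leq1/2$ for all $i$.
From now on,
\[
\alpha=\dimA K\qquad\text{and}\qquad\zeta=\max\{0,\alpha-1\}.
\]

\subsection{Approximate squares and overhangs}\label{ss:squares}
Let $\gamma\in\I^\N$ and $0<r\leq1$.
For $j=1,2$, let $v_j$ be the shortest prefix of $\eta_j(\gamma)$ whose contraction ratio is at most $r$.
We call $Q=(v_1,v_2)$ an \emph{approximate square of size $r$}, and identify it with the rectangle $S_{v_1,1}([0,1])\times S_{v_2,2}([0,1])$.
This rectangle contains the point coded by $\gamma$, and its side lengths lie in $(cr,r]$.

Distinct approximate squares of the same size have disjoint interiors.
If the column words differ, this follows from alignment, and in a Bara\'nski carpet the same applies to the row words.
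In a Gatzouras--Lalley carpet we have $|v_2|\leq|v_1|$.
So if the column words agree, the row words first differ at two indices in a common column, and their vertical intervals have disjoint interiors.

The \emph{overhang} of $Q$ is the part of the longer of $v_1,v_2$ which lies beyond the length of the shorter, together with a label saying which word is longer.
Its length is $\lambda(Q)=\bigl||v_1|-|v_2|\bigr|$.
Halving the size adds at most $C_0$ letters to each word, and so changes $\lambda$ by at most $C_0$.

Let $\rho=2^{-p}\leq c$ and $L=C_0p$.
The \emph{children} of $Q$ are the approximate squares $(v_1e_1,v_2e_2)$ of size $\rho r$, and we call $(e_1,e_2)$ an \emph{extension} of $Q$.
Both $e_1$ and $e_2$ are non-empty and have length at most $L$.
The next lemma is the finite form of the product structure from \cite{KR}.

\begin{lemma}\label{l:structure}
Let $Q$ be an approximate square of size $r$.
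\begin{enumerate}
\item The set of extensions of $Q$ is determined by its side lengths divided by $r$, the label of its overhang, and the first $\min\{L,\lambda(Q)\}$ letters of its overhang.
If $\lambda(Q)\geq L$, this set is a Cartesian product.
\item For every $\eps>0$ and all large $p$, independently of $Q$, there are at most $\rho^{-(\alpha+\eps)}$ children.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the overhang $o$ is a column word; the other case is symmetric.
A pair of infinite words $(\omega_1,\omega_2)$ continues $(v_1,v_2)$ if and only if, for every $k$, the $k$th letters of $o\omega_1$ and $\omega_2$ are the column and row of a common index.
If $|o|\geq L$, it follows that the first $L$ letters of $\omega_1$ are arbitrary, and that the first $L$ letters of $\omega_2$ range independently over the rows of the columns $o_1,\ldots,o_L$.
The normalized side lengths determine where the two continuations are cut. This proves (i).

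The children have disjoint interiors and side lengths $\approx\rho r$, and each contains a point of $K\cap Q$.
So (ii) follows from the definition of the Assouad dimension.
\end{proof}

\subsection{Covering tubes}\label{ss:tubes}
To obtain a chain, we need all the branches under consideration to have the same choices at each step.
A very long overhang ensures this, since the relevant letters are fixed in advance.
A very short overhang can be recorded at little cost.
In a Bara\'nski carpet there are also overhangs of intermediate length.
We pay the full price for these steps, and show afterwards that they can be made rare.

Fix $U\geq1$.
Throughout this subsection, $\ell$ is a line with slope $u$ satisfying $U^{-1}\leq|u|\leq U$.

\begin{lemma}\label{l:block}
There is a $C_1$, depending only on the system, with the following property.
For every $\eps\in(0,1)$ and all large $p$, there is an $n\in\N$ such that the following holds for every $\ell$, every approximate square $Q_0$ of size $r$, and every $E\subset\{0,\ldots,n-1\}$.
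There are at most
\[
\rho^{-(\zeta+C_1\eps)n-C_1\#E}
\]
sequences $Q_0,Q_1,\ldots,Q_n$ of successive children for which $Q_n$ meets $\ell^{(\rho^nr)}$ and $\lambda(Q_k)\notin(\eps p,2Ln]$ for all $k\in\{0,\ldots,n-1\}\setminus E$.
\end{lemma}

\begin{proof}
Let $V$ be the set of points $(S_{e_1,1}(0),S_{e_2,2}(0))$ with $|e_1|,|e_2|\leq L$, so that $\#V\leq(\#\I+1)^{2L}$.
Given a sequence as in the statement, let $f_k\in V$ correspond to the extension from $Q_k$ to $Q_{k+1}$.
Write the width and height of $Q_k$ as $\rho^krw_k$ and $\rho^krh_k$.
The lower left corners of $Q_n$ and $Q_0$ differ by
\begin{equation}\label{e:corner}
r\sum_{k=0}^{n-1}\rho^k(w_kf_{k,1},h_kf_{k,2}).
\end{equation}

We sort the sequences by recording the following information.
\begin{itemize}
\item For every $k$, record how often each letter occurs in each of the two extension words.
This has at most $(L+1)^{2\#\I}$ possible values.
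These records determine all the $w_k$ and $h_k$, and the lengths of all the words.
\item For $k\in E$, record $f_k$, and put $F_k=\{f_k\}$.
\item If $\lambda(Q_0)<Ln$, record the overhang of $Q_k$ for each $k\notin E$.
In this case $\lambda(Q_k)\leq2Ln$, and hence $\lambda(Q_k)\leq\eps p$.
So this has at most $2(\#\I+1)^{\eps p}$ possible values.
\end{itemize}
If instead $\lambda(Q_0)\geq Ln$, then for $k<n$ the first $L$ letters of the overhang of $Q_k$ lie inside the overhang of $Q_0$, at a position given by the recorded lengths.

In either case, Lemma~\ref{l:structure} shows that for $k\notin E$ the record determines a set of at most $\rho^{-(\alpha+\eps)}$ possible values of $f_k$.
These are corners of congruent rectangles with disjoint interiors and side lengths at least $c\rho$, so they are $c\rho$-separated in the supremum norm.
Any such set can be partitioned into $O(c^{-4})$ subsets which are $4\rho/c$-separated.
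Fix these partitions in advance, and record finally the part $F_k$ which contains $f_k$.

For large $p$, there are at most $\rho^{-C(\eps n+\#E)}$ records, where $C$ depends only on the system.
Each record which occurs defines a chain $\omega$ with $d=\alpha+\eps$, and a sequence with that record is determined by $f=(f_k)_{k<n}$.
By \eqref{e:corner}, the requirement that $Q_n$ meet $\ell^{(\rho^nr)}$ confines $\Pi_\omega(f)$ to an interval of length $\lesssim\rho^n$.
By Theorem~\ref{t:chains}, each record accounts for $\lesssim_{p,\eps}\rho^{-(\zeta+2\eps)n}$ sequences.
Choose $n$ so large that the implicit constant is at most $\rho^{-\eps n}$.
\end{proof}

\begin{proposition}\label{p:tube}
Let $K$ be a Diophantine Gatzouras--Lalley or Bara\'nski carpet.
For all $\eps>0$, $z\in\R^2$ and $0<r\leq R\leq1$,
\[
N_r\bigl(K\cap B(z,R)\cap\ell^{(r)}\bigr)\lesssim_{\eps,U}(R/r)^{\zeta+\eps}.
\]
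\end{proposition}

\begin{proof}
Let $\eps\in(0,1)$ and $J=\lceil2C_0/\eps^2\rceil$.
Choose pairs $(p_i,n_i)$, $1\leq i\leq J$, as in Lemma~\ref{l:block}.
We choose them successively so that $p_1\geq1/\eps$, so that $p_in_i$ divides $p_{i+1}$, and so that the intervals
\[
W_i=(\eps p_i/2,\ 3C_0p_in_i]
\]
are pairwise disjoint.
Let $T\geq0$ be the largest multiple of $p_Jn_J$ with $2^{-T}R\geq r$.
The ball $B(z,R)$ meets boundedly many approximate squares of size $R$.
Fix one of them.
It suffices to count its descendants $Q$ of size $2^{-T}R$ which meet $\ell^{(2^{-T}R)}$.

Given such a $Q$, let $\lambda_t$ be the length of the overhang of its ancestor of size $2^{-t}R$.
There is an $i$ such that $\lambda_t\in W_i$ for at most $T/J$ of the integers $0\leq t<T$.
For this $i$, put
\[
E=\{0\leq k<T/p_i:\eps p_i<\lambda_{kp_i}\leq2C_0p_in_i\}.
\]
If $k\in E$, then $\lambda_t\in W_i$ whenever $0\leq t-kp_i\leq\eps p_i/(2C_0)$.
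Therefore
\[
\#E\leq\frac{T}{J}\cdot\frac{2C_0}{\eps p_i}\leq\frac{\eps T}{p_i}.
\]

There are at most $J2^{\eps T}$ possible pairs $(i,E)$.
Fix one, and apply Lemma~\ref{l:block} to each of the $T/(p_in_i)$ consecutive groups of $n_i$ steps.
This is legitimate because each ancestor of $Q$ lies within its own size of $\ell$.
We find that the pair accounts for at most $2^{(\zeta+2C_1\eps)T}$ squares $Q$.
The total is at most $J2^{(\zeta+(2C_1+1)\eps)T}$, and $\eps$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
By Remark~\ref{r:dioph}, we may assume that $K$ is Diophantine.
The statement for lines is immediate from Proposition~\ref{p:tube}.

If $\Gamma$ is a graph as in the theorem, choose $U$ to accommodate all its tangent slopes.
Given $\eps>0$, fix a small $\kappa>0$.
For all sufficiently small $R$ and all $z\in\Gamma$, the set $\Gamma\cap B(z,R)$ lies within $\kappa R/2$ of the tangent line at $z$.
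By Proposition~\ref{p:tube}, if $\kappa$ is small enough then $K\cap\Gamma\cap B(z,R)$ is covered by $\kappa^{-(\zeta+2\eps)}$ balls of radius $\kappa R$ centred in $K\cap\Gamma$.
Iterating this cover gives $\dimA(K\cap\Gamma)\leq\zeta+2\eps$.

Finally, for an interval $I$ with $0<|I|\leq1$, the set $K\cap\pi_u^{-1}(I)$ is covered by $\lesssim_{\eps,u}|I|^{-\zeta-\eps}$ balls of radius $|I|$.
Hence $\mathcal H^s(\pi_u(E))=0$ implies $\mathcal H^{s+\zeta+\eps}(E)=0$.
\end{proof}

\section{Large slices of Gatzouras--Lalley carpets}\label{s:lower}
In this section we prove Theorem~\ref{t:B}.
It is easy to find a line which meets many approximate squares.
The point is to make it meet $K$ itself inside many of them, and to do so at infinitely many scales.

Let $K$ be a Gatzouras--Lalley carpet, and let $\I_0\subset\I$ contain exactly one index from each column.
Mackay \cite{Mackay} proved that $\alpha=s_0+t$, where
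\begin{equation}\label{e:mackay}
\sum_{i\in\I_0}a_i^{s_0}=1,\qquad\sum_{j\in\mathcal J}b_j^t=1,
\end{equation}
and $\mathcal J\subset\I$ is the set of indices in a column for which $t$ is largest.

\subsection{Carpets of dimension greater than one}
Call a set of words of a common length \emph{uniform}, with data $(A,B,M,N)$, if its words all have horizontal ratio $A$ and vertical ratio $B$, and form $M$ columns of $N$ words each.
By \cite[Lemma~4.3]{FJS}, there are uniform sets for which
\[
s_1+s_2:=\frac{\log M}{\log(1/A)}+\frac{\log N}{\log(1/B)}
\]
is arbitrarily close to $\dimH K$.
We insert two short blocks into a long string of words from such a set, at positions chosen so that they act at the same scale.

\begin{proof}[Proof of Theorem~\ref{t:B}(i)]
Fix a uniform set $\mathcal G$ and a number $\theta\in(0,1)$ with $s:=\theta(s_1+s_2)>1$.
Consider words over $\mathcal J$, respectively $\I_0$, with fixed letter counts approximately proportional to the summands in \eqref{e:mackay}.
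By Stirling's formula, these give uniform sets $\mathcal V_k$ and $\mathcal W_k$ such that
\begin{align*}
\mathcal V_k&\text{ has }M=1,\quad B=2^{-k+o(k)},\quad N=2^{tk+o(k)},\\
\mathcal W_k&\text{ has }N=1,\quad A=2^{-k+o(k)},\quad M=2^{s_0k+o(k)}.
\end{align*}

We define uniform sets $\mathcal G_n$, with data $(A_n,B_n,M_n,N_n)$, as follows.
At special levels $n_1<n_1'<n_2<n_2'<\cdots$ put $\mathcal G_{n_k}=\mathcal V_k$ and $\mathcal G_{n_k'}=\mathcal W_k$.
At all other levels put $\mathcal G_n=\mathcal G$.
Given $n_k$, let $r_k=B_1\cdots B_{n_k-1}$, and let $n_k'$ be the least integer with $A_1\cdots A_{n_k'-1}\leq r_k$.
Since $\mathcal G$ contracts more strongly in the vertical direction, $n_k'-n_k\to\infty$ as $n_k\to\infty$.
We can therefore choose the $n_k$ so that each special level is preceded by a long run of ordinary levels.
We require the run to account, in each direction, for at least a proportion $\theta$ of the logarithmic contraction of the run and the special level together.
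Then for $n\geq n_k$ and $n'\geq n_k'$,
\begin{equation}\label{e:runs}
\begin{aligned}
N_{n_k+1}\cdots N_n&\gtrsim(B_{n_k+1}\cdots B_{n+1})^{-\theta s_2},\\
M_{n_k'+1}\cdots M_{n'}&\gtrsim(A_{n_k'+1}\cdots A_{n'+1})^{-\theta s_1}.
\end{aligned}
\end{equation}

Give $\prod_n\mathcal G_n$ the uniform product measure.
For $n\leq n'$, an \emph{$(n,n')$-piece} is a subset obtained by fixing the first $n$ words and the columns of the first $n'$ words.
It has mass $(N_1\cdots N_nM_1\cdots M_{n'})^{-1}$, and it codes points in a rectangle of width $A_1\cdots A_{n'}$ and height $B_1\cdots B_n$.
For fixed $(n,n')$, these rectangles have disjoint interiors.
Let $\nu_P$ be the probability measure on $K$ obtained by conditioning on the piece $P$.

Fix an $(n_k-1,n_k'-1)$-piece $P$.
Its sides are $\approx r_k$, and it splits into $J_k=2^{\alpha k+o(k)}$ many $(n_k,n_k')$-pieces $P'$.
The shorter side of each $P'$ is $\delta_k=2^{-k+o(k)}r_k$.
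Given $\varrho\leq\delta_k$, let $n$ and $n'$ be maximal with $B_1\cdots B_n\geq\varrho$ and $A_1\cdots A_{n'}\geq\varrho$.
Then $n\leq n'$, and a ball of radius $\varrho$ meets boundedly many rectangles of $(n,n')$-pieces.
By \eqref{e:runs}, $\nu_{P'}(B(z,\varrho))\lesssim(\varrho/\delta_k)^s$ for every $z$.
Since $s>1$,
\[
\iint|z-z'|^{-1}\,d\nu_{P'}(z)\,d\nu_{P'}(z')\lesssim\delta_k^{-1}.
\]
Fix a compact interval $\Upsilon$ of slopes.
By the $L^2$ form of Marstrand's projection theorem \cite[Theorem~9.7]{Mattila}, the image of $\nu_{P'}$ under $\pi_u$ has a density $g_{P',u}$ for almost every $u$, and
\[
\int_\Upsilon\int g_{P',u}(v)^2\,dv\,du\lesssim\delta_k^{-1}.
\]

Call $(u,v)$ \emph{poor} for $P$ if the line $\pi_u^{-1}(v)$ meets fewer than $H_k=k^{-4}J_k\delta_k/r_k$ of the sets $\operatorname{supp}\nu_{P'}$.
The image of $\nu_P$ has density $g_u=J_k^{-1}\sum_{P'}g_{P',u}$, supported on an interval of length $\lesssim r_k$.
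Almost everywhere on the poor set, $g_u^2\leq H_kJ_k^{-2}\sum_{P'}g_{P',u}^2$.
By the Cauchy--Schwarz inequality,
\[
\iint_{\text{poor},\ u\in\Upsilon}g_u(v)\,dv\,du\lesssim\bigl(r_kH_kJ_k^{-1}\delta_k^{-1}\bigr)^{1/2}=k^{-2}.
\]
Now average over $P$ and apply the Borel--Cantelli lemma.
For almost every $u\in\Upsilon$ and almost every sequence, the line $\ell$ of slope $u$ through the coded point is poor for the piece containing that sequence for only finitely many $k$.
So for all large $k$, a part of $K\cap\ell$ of diameter $\lesssim r_k$ requires
\[
\gtrsim H_k=(r_k/\delta_k)^{\alpha-1+o(1)}
\]
balls of radius $\delta_k$ to cover it.
Thus $\dimA(K\cap\ell)\geq\alpha-1$.
\end{proof}

\subsection{Carpets which project onto an interval}
Suppose now that $\eta(K)=[0,1]$.
Then the columns tile $[0,1]$, and $\alpha=1+t$.
Fix $u\neq0$.
We first show that most lines of slope $u$ which cross a thin cylinder meet the carpet inside it.

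\begin{lemma}\label{l:cross}
For every word $\ii$, the set $\pi_u(T_\ii([0,1]^2))\setminus\pi_u(T_\ii(K))$ has length $\lesssim b_\ii$.
\end{lemma}

\begin{proof}
Put $\kappa=\sum_{i\in\I_0}b_i$, so that $\kappa<\sum_{i\in\I_0}a_i=1$.
The compact sets
\[
E_k=\bigcup_{\jj\in\I_0^k}\pi_u\bigl(T_{\ii\jj}([0,1]^2)\bigr)
\]
decrease to a subset of $\pi_u(T_\ii(K))$.
The rectangle $T_{\ii\jj}([0,1]^2)$ is a union of $\#\I_0$ vertical strips, and each strip contains one rectangle of the next level, of the same width.
The projections of the strip and of this rectangle are nested intervals whose lengths differ by at most $b_{\ii\jj}$.
Thus $E_k\setminus E_{k+1}$ has length at most $\#\I_0\,b_\ii\kappa^k$.
Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}(ii)]
We begin with the upper bound.
Fix $\eps>0$ and a large $p$.
Since $a_i>b_i$ for all $i$, every sufficiently small approximate square has an overhang of length at least $L$.
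By Lemma~\ref{l:structure}, its children form a product array with at most $\rho^{-(\alpha+\eps)}$ entries.
The array has at least $c/\rho$ columns, and hence $\lesssim\rho^{-(\alpha-1+\eps)}$ rows.
A line of slope $u$ meets $\lesssim_u1$ children in each row.
The constants do not depend on $p$, so iterating and taking $p$ large proves \eqref{e:main}.

For the lower bound, let $G_k$ be the set of $v$ for which there is a word $\ii$ such that $\pi_u^{-1}(v)$ meets $T_{\ii\jj}(K)$ for every $\jj\in\mathcal J^k$.
Let $Y$ be the attractor of $\{S_{j,2}\}_{j\in\mathcal J}$, which has dimension $t$, and put $b=\max_ib_i$.
If $v\in G_k$, then every point of $S_{\ii,2}(Y)$ lies within $b_\ii b^k$ of the vertical coordinate of a point of $K\cap\pi_u^{-1}(v)$.
On this line the vertical coordinate is bi-Lipschitz.
Therefore $\dimA(K\cap\pi_u^{-1}(v))\geq t$ for all $v\in\bigcap_kG_k$.

It remains to show that each $G_k$ has full measure in $\pi_u(K)$.
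Fix $k$ and $v\in\pi_u(K)$, and take a long word $\ii$ with $v\in\pi_u(T_\ii(K))$.
Let $a$ be the width of the column $\mathcal J$.
The rectangles $T_{\ii\jj}([0,1]^2)$, $\jj\in\mathcal J^k$, lie over a common horizontal interval of length $a_\ii a^k$, in a strip of height $b_\ii$.
Their projections thus share an interval of length at least $|u|a_\ii a^k-b_\ii$.
By Lemma~\ref{l:cross}, the set $G_k\cap B(v,|u|a_\ii+b_\ii)$ has length at least
\[
|u|a_\ii a^k-O\bigl((\#\mathcal J)^kb_\ii\bigr).
\]
Since $b_\ii/a_\ii\to0$ as $|\ii|\to\infty$, the set $G_k\subset\pi_u(K)$ has positive upper density at every point of $\pi_u(K)$.
This proves the assertion about positive length.
By the Lebesgue density theorem, it also shows that $\pi_u(K)\setminus G_k$ is null.
\end{proof}

\end{document}
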